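\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Examples}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathscr H}
\newcommand{\GS}{\mathscr G}
\newcommand{\KS}{\mathscr K}
\newcommand{\DS}{\mathscr D}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Err}{\mathrm O}
\newcommand{\bb}{\mathfrak b}
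\newcommand{\tr}{\mathfrak t}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Har}{Har}

\title[Hodge--Dirac operators on shrinking graph-like spaces]
{Hodge--Dirac operators on shrinking graph-like spaces:\\
all degrees and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $d+d^*$ on a manifold of thickness $\eps$ modelled on a
metric graph. For its part on functions and closed $1$-forms, Exner and Post
obtained generalised norm resolvent convergence with rate $\eps^{1/2}$, assuming
a flat metric, a $\mathsf C^2$ boundary, convex cross sections and simply
connected vertex neighbourhoods. We prove convergence with rate $\eps$, on forms
of all degrees, for Lipschitz building blocks of any curvature and topology.
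Infinite graphs are allowed under uniformity conditions. The limit acts on
functions with values in the cohomology of the cross sections, and its vertex
conditions come from the cohomology of the vertex neighbourhoods. On a compact
graph, no identification operator gives a better rate. The proof combines a
local chain homotopy with an abstract result that improves the rate by
localising the identification operator in energy.
\end{abstract}

\maketitle

\section{Introduction}

At bounded energy, a thin network of tubes should behave like the metric graph
at its core. For the Neumann Laplacian this was established for eigenvalues
in~\cite{KZ01,RS01,EP05}, and for resolvents by Post~\cite{P06,P12}. His notion
of quasi-unitary equivalence compares operators in different Hilbert spaces
through an \emph{identification operator} (see Appendix~\ref{app:que}). For tubes
of thickness $\eps$ it led to the rate $\Err(\eps^{1/2})$.

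Exner and Post~\cite[Thm.~A]{EP25} recently extended this result, with the same
rate, to the operator $d+d^*$ on functions and closed $1$-forms. Their spaces are
flat, with $\mathsf C^2$ boundary, convex cross sections and simply connected
vertex neighbourhoods. As they point out, their method excludes the actual
$\eps$-neighbourhood of a branched graph, because of its re-entrant corners. The
purpose of this article is to remove these geometric and topological assumptions,
to treat all differential forms, and to find the optimal rate.

Let $X_0$ be a metric graph whose edge lengths are at least $\ell_0\in(0,1]$. The
$m$-dimensional graph-like space $X_\eps$ is glued from cylinders
$I_e\times\eps Y_e$ and vertex neighbourhoods $\eps X_v$, where $Y_e$ and $X_v$
are relatively compact Lipschitz domains in Riemannian manifolds
(Definition~\ref{def:gs}). Restriction to the adjacent cross sections gives a map
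in cohomology,
\[
 r_v\colon H^\bullet(X_v)\longrightarrow\bigoplus_{e\in E_v}H^\bullet(Y_e),
 \qquad L_v:=\ran r_v,\qquad K_v:=\ker r_v .
\]
On the graph we consider forms $f=f^\perp+ds\wedge f^\parallel$ with coefficients
in $H^\bullet(Y_e)$, and the operator
\[
 f\longmapsto -(f^\parallel)'+ds\wedge(f^\perp)',\qquad
 (f_e^\perp(v))_{e\in E_v}\in L_v,\quad
 (\pm f_e^\parallel(v))_{e\in E_v}\in L_v^\perp ,
\]
where the sign records the orientation of $e$ at $v$.

Fix $p\in\{1,\dots,m\}$. On both spaces we keep all forms of degree less than $p$
and the closed forms of degree $p$. We call the resulting operators $D_\eps$
(that is, $d+d^*$ with absolute boundary conditions) and $D_0$. Thus $p=1$ is the
case of~\cite{EP25}, while $p=m$ gives the full Hodge--Dirac operator. Let $\KS$
be the part of $\bigoplus_vK_v$ of degree at most $p$. We write
$R_\eps=(D_\eps-z)^{-1}$ and $R_0=(D_0-z)^{-1}$ with $z=\pm\mathrm i$. Finally,
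$J_\eps$ is the natural identification operator, whose adjoint projects a form
onto the harmonic forms of each cross section. The uniformity condition in our
main result holds automatically for finite graphs.

\begin{maintheorem}[generalised norm resolvent convergence with rate $\eps$]
\label{thm:A}
Let $(X_\eps)_\eps$ be a $p$-uniform family of graph-like spaces
(Definitions~\ref{def:gs} and~\ref{def:unif}). There is a constant $C$, depending
only on the constants $\tau$ and $c_*$ in these definitions, such that the
following holds for $0<\eps\le\ell_0$ and $\delta_\eps=C\eps/\ell_0$.
\begin{enumerate}
\item The operators $D_0\oplus0_{\KS}$ and $D_\eps$ are
 $\delta_\eps$-quasi-unitarily equivalent. The identification operator preserves
 degrees and has the form $(f,\kappa)\mapsto\wh J_\eps f+U_\eps\kappa$, where
 $U_\eps\colon\KS\to\ker D_\eps$ is an isometry.
\item The natural identification operator satisfies
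 $\|J_\eps^*R_\eps J_\eps-R_0\|\le\delta_\eps$.
\item We have $\|(\wh J_\eps-J_\eps)R_0\|\le\delta_\eps^{1/2}$ and
 $\|R_\eps-J_\eps R_0J_\eps^*+z^{-1}U_\eps U_\eps^*\|\le\delta_\eps^{1/2}$.
\end{enumerate}
\end{maintheorem}

The operator $\wh J_\eps$ is built from $J_\eps$ and the functional calculi of
$D_0$ and $D_\eps$, see~\eqref{eq:Jhat}. Some modification of $J_\eps$ is
necessary in~(a): on a compact graph the constant function shows that
$\|(1-J_\eps J_\eps^*)R_\eps\|$ is at least of order $\eps^{1/2}$ (cf.\ the
comment after~\cite[Lem.~2.16]{EP25}). Our second result says that no further
gain is possible.

\begin{maintheorem}[the rate is optimal]
\label{thm:B}
Let $X_0$ be compact. There are $c_0,\eps_0>0$ with the following property. If
$\eps\le\eps_0$, and $D_0\oplus0_{\KS}$ and $D_\eps$ are $\delta$-quasi-unitarily
equivalent with respect to any identification operator, then $\delta\ge c_0\eps$.
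\end{maintheorem}

Let $D_0^{\mathrm K}$ be the part of $D_0$ with coefficients in $H^0(Y_e)$. This
is the first order Kirchhoff operator with edge weights $|Y_e|$. For equal
volumes it is the limit operator of~\cite{EP25}.

\begin{maincorollary}[functions and closed $1$-forms]
\label{cor:C}
Let $p=1$ and let the family be $1$-uniform. If $H^1(X_v)=0$ for all $v$, then
$D_\eps$ converges to $D_0^{\mathrm K}$ in generalised norm resolvent sense with
rate $\Err(\eps)$. If $X_0$ is compact, then $D_\eps$ converges to
$D_0^{\mathrm K}$ if and only if the Betti numbers $b_1(X_1)$ and $b_1(X_0)$
agree, and the rate is then $\Err(\eps)$.
\end{maincorollary}

The first statement covers the spaces of~\cite[Thm.~A]{EP25}, see
Remark~\ref{rem:unif}, and improves the rate there. Embedded spaces require no
smoothing of corners:

\begin{maincorollary}[embedded graphs]
\label{cor:D}
The convergence of $D_\eps$ to $D_0\oplus0_{\KS}$ with rate $\Err(\eps)$ persists
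if the finite cylinders have lengths $q_{\eps,e}\ell_e$ with
$\sup_e|q_{\eps,e}-1|=\Err(\eps)$. In particular, let $X_0$ be a compact graph
embedded in $\R^m$ with straight edges. Then the full Hodge--Dirac operator on
$\{x\in\R^m:\dist(x,X_0)<\eps\}$ converges to $D_0^{\mathrm K}$ with rate
$\Err(\eps)$.
\end{maincorollary}

\begin{maincorollary}[Hodge Laplacians and spectra]
\label{cor:E}
In the setting of Theorem~\ref{thm:A}, let $\Delta_\eps^q$ and $\Delta_0^q$ be
the parts of degree $q$ of $D_\eps^2$ and $D_0^2\oplus0_{\KS}$. They are
$2\delta_\eps$-quasi-unitarily equivalent. The spectra of $R_\eps$ and
$(D_0\oplus0_{\KS}-z)^{-1}$ have Hausdorff distance at most $2\delta_\eps$. If
$X_0$ is compact, the min-max eigenvalues satisfy
\[
 \bigl|(1+\lambda_k(\Delta^q_\eps))^{-1}-(1+\lambda_k(\Delta^q_0))^{-1}\bigr|
 \le4\delta_\eps\qquad\text{for all }k,
\]
where $\lambda_k=\infty$ if $k$ exceeds the dimension of the space.
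\end{maincorollary}

For $q=0$ this gives the rate $\eps$ for the convergence of the Neumann Laplacian
to the Kirchhoff Laplacian.

Let us compare these results with other work. For the scalar Laplacian on compact
graph-like spaces, Grieser~\cite{Gri08} obtained complete eigenvalue expansions,
so the error $\Err(\eps)$ for those eigenvalues is known. Cherednichenko, Ershova
and Kiselev~\cite{CEK24} proved order-sharp resolvent estimates for the scalar
Neumann Laplacian in a different regime, where vertex and edge volumes are
comparable; see~\cite{CW26} for periodic structures. For forms, Egidi and
Post~\cite{EgP17} showed that the exact $q$-form eigenvalues diverge if all
$H^{q-1}(Y_e)$ vanish, and asked what happens to the low eigenvalues otherwise.
Corollary~\ref{cor:E} gives the limit of every eigenvalue.

The spaces $L_v$ and $K_v$ are classical. Atiyah, Patodi and Singer~\cite{APS75}
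related them to harmonic forms on manifolds with cylindrical ends. For a closed
smooth manifold with one long neck, they are known to govern the small
eigenvalues, and in that case the one-dimensional model is not new:
see~\cite{HMM95}, which also gives a detailed description of the resolvent,
and~\cite{CLM96,PZZ16,Lan23}. Fritzsch~\cite{Fri17} described the harmonic forms
for necks arranged along a finite graph. For Maxwell's equations in networks of
coaxial cables, graph models were justified by matched asymptotics in~\cite{BIJ}.
To our knowledge, the estimates of order $\eps$ in Theorem~\ref{thm:A} are new
even in the setting of~\cite{EP25}, as is norm resolvent convergence in all
degrees for Lipschitz networks and for infinite graphs.

The proof has two ingredients. The first is a chain homotopy of norm
$\Err(\eps)$, a quantitative Mayer--Vietoris argument in the spirit of
McGowan~\cite{McG93}. It takes the place of the uniform Gaffney estimate
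of~\cite{EP25}, which in fact fails in general on branched spaces
(Remark~\ref{rem:gaffney}). The second is Theorem~\ref{thm:abstract}. The error
of order $\eps^{1/2}$ arises because $J_\eps$ couples bounded energies to
energies of order $1/\eps$, and a dyadic decomposition removes this coupling.

\subsection*{Structure of the article}
Section~\ref{sec:setting} introduces the spaces and operators.
Section~\ref{sec:proofs} contains the estimates near the vertices and the proofs
of the results above. Appendix~\ref{app:que}, which is independent of the
geometry, recalls quasi-unitary equivalence and proves
Theorem~\ref{thm:abstract}.

\section{Hodge--Dirac operators on graph-like spaces and metric graphs}
\label{sec:setting}

\subsection{Hilbert complexes}
\label{ssec:complex}

Inner products are linear in the first argument. For a self-adjoint operator $D$
we put $\|u\|_D^2=\|u\|^2+\|Du\|^2=\|(D-z)u\|^2$.

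A \emph{Hilbert complex}~\cite{BL92} is a graded Hilbert space
$\HS=\bigoplus_{q=0}^m\HS^q$ with a closed, densely defined operator $d$ of
degree one such that $\ran d\subset\ker d$. The operator $D=d+d^*$ is
self-adjoint on $\dom d\cap\dom d^*$, and
\begin{equation}\label{eq:hodge}
 \HS=\ker D\oplus\overline{\ran d}\oplus\overline{\ran d^*},\qquad
 \|Du\|^2=\|du\|^2+\|d^*u\|^2 .
\end{equation}
The three projections in~\eqref{eq:hodge} preserve degrees, are contractions for
$\|\cdot\|_D$, and commute with $D^2$. As $du$ and $d^*u$ are the components of
$Du$, both $d$ and $d^*$ leave the spectral subspaces
$\ran1_{[-\lambda,\lambda]}(D)$ invariant. The \emph{truncation}
\[
 \HS^{[p]}:=\HS^0\oplus\dots\oplus\HS^{p-1}\oplus(\HS^p\cap\ker d)
\]
reduces $D$ and is invariant under $d$, $d^*$ and the three projections. An
element $u\in\dom d$ belongs to $\HS^{[p]}$ exactly when $u$ and $du$ both have
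degree at most $p$.

\subsection{Forms on Lipschitz manifolds and on cylinders}

For a Riemannian manifold $M$ without boundary, in general incomplete, let
$\Omega(M)$ be the space of complex square-integrable forms. We always take $d$
in the sense of distributions, with domain $\{u\in\Omega(M):du\in\Omega(M)\}$.
This is a Hilbert complex, and its adjoint $d^*$ carries the absolute boundary
conditions.

A \emph{block} is a connected, relatively compact open subset of a smooth
Riemannian manifold whose boundary is Lipschitz or empty. We use boundary
regularity only through the following known fact; see~\cite{MMT01}, and
also~\cite{Pic84,CM10} for Euclidean domains.

\begin{proposition}
For a block $M$, the range of $d$ is closed. The space
$\Har(M):=\ker d\cap\ker d^*\cong\ker d/\ran d$ has finite dimension and is
naturally isomorphic to $H^\bullet(M)=H^\bullet(M;\C)$.
\end{proposition}

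Let $\Pi_M$ be the orthogonal projection onto $\Har(M)$. Let $G_M$ be the bounded
operator which vanishes on $(\ran d)^\perp$ and sends an exact form to its
primitive of least norm. Then $dG_M$ is the projection onto $\ran d$, and
\begin{equation}\label{eq:green}
 u=\Pi_Mu+dG_Mu+G_Mdu\qquad(u\in\dom d).
\end{equation}
The norm $\gamma_p(M)$ of $G_M$ on forms of degree at most $p$ is a Poincar\'e
constant. For example, $\gamma_1(M)^{-2}$ is the first positive Neumann
eigenvalue.

We write $\eps M$ for $M$ with its metric multiplied by $\eps^2$. This multiplies
the squared norm of a $q$-form by $\eps^{\dim M-2q}$. Hence $\Har(M)$, $\Pi_M$
and $G_M$ do not change, and $\gamma_p(\eps M)=\eps\gamma_p(M)$.

Let $Y$ be a block and $I$ an open interval. Write a form on $I\times Y$ as
$u=u^\perp+ds\wedge u^\parallel$ with
$u^\perp,u^\parallel\in\mathsf L_2(I,\Omega(Y))$, and set
\[
 \Pi u:=\Pi_Yu^\perp+ds\wedge\Pi_Yu^\parallel,\qquad
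 Gu:=G_Yu^\perp-ds\wedge G_Yu^\parallel .
\]

\begin{lemma}\label{lem:cyl}
If $u\in\dom d$ on $I\times Y$, then $\Pi_Yu^\perp\in\Sob(I,\Har(Y))$, the forms
$\Pi u$ and $Gu$ lie in $\dom d$, and
\[
 d\Pi u=\Pi du=ds\wedge(\Pi_Yu^\perp)',\qquad u-\Pi u=dGu+Gdu .
\]
Conversely, if $u=\Pi u$ and $u^\perp\in\Sob(I,\Har(Y))$, then $u\in\dom d$.
\end{lemma}

\begin{proof}
For $\eta\in\mathsf C_{\mathrm c}^\infty(I)$ write
$a_\eta=\int_I\eta(s)a(s)\,ds$. Products of test forms on $I$ and $Y$ span a
dense space of test forms on $I\times Y$. So $du=w$ is equivalent to
\begin{equation}\label{eq:weak}
 d_Yu^\perp_\eta=w^\perp_\eta,\qquad
 d_Yu^\parallel_\eta=-u^\perp_{\eta'}-w^\parallel_\eta
 \qquad\text{for all }\eta .
\end{equation}
Since $d_Y\Pi_Y=0$, this gives the converse statement, with
$du=ds\wedge(u^\perp)'$. For general $u\in\dom d$, applying $\Pi_Y$
to~\eqref{eq:weak} yields $\Pi_Yw^\perp=0$ and
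$(\Pi_Yu^\perp)'=\Pi_Yw^\parallel$, which proves the claims on $\Pi u$. Applying
$G_Y$ and using~\eqref{eq:green} yields
\begin{align*}
 d_YG_Yu^\perp_\eta&=(1-\Pi_Y)u^\perp_\eta-G_Yw^\perp_\eta,\\
 d_Y(-G_Yu^\parallel_\eta)&=-G_Yu^\perp_{\eta'}
   -\bigl((1-\Pi_Y)u^\parallel_\eta+G_Yw^\parallel_\eta\bigr).
\end{align*}
This is~\eqref{eq:weak} for the equation $dGu=u-\Pi u-Gw$.
\end{proof}

We also need the elementary bound
\begin{equation}\label{eq:trace1}
 |h(0)|^2\le l^{-1}\|h\|^2+2\|h\|\,\|h'\|
\end{equation}
for vector-valued $h\in\Sob(0,l)$. It follows by averaging
$|h(0)|^2\le|h(s)|^2+2\|h\|\|h'\|$ over $s$.

\subsection{Graph-like spaces and their operators}

Let $X_0$ be a connected, locally finite metric graph without loops, with vertex
set $V$ and non-empty edge set $E$. An edge is an interval $I_e=[0,\ell_e]$, or
$I_e=[0,\infty)$ if $\ell_e=\infty$. The set of edges at $v$ is $E_v$. We assume
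that $\ell_0:=\min\{1,\inf_e\ell_e\}>0$.

\begin{definition}[family of graph-like spaces]\label{def:gs}
Let $m\ge2$ and $\tau>0$. Let $Y_e$ ($e\in E$) and $X_v$ ($v\in V$) be blocks of
dimensions $m-1$ and $m$. Suppose that $X_v$ contains disjoint open
\emph{collars} isometric to $(0,\tau)\times Y_e$, one for each $e\in E_v$, such
that $(0,t]\times Y_e$ is closed in $X_v$ for $t<\tau$. The manifold $X_\eps$ is
obtained from
\[
 X_{\eps,v}=\eps X_v\qquad\text{and}\qquad X_{\eps,e}=I_e\times\eps Y_e
\]
by attaching the end of $X_{\eps,e}$ at $v$ to the end $t=0$ of the corresponding
collar. We put $\HS_\eps=\Omega(X_\eps)^{[p]}$ and let $D_\eps$ be the part of
$d+d^*$ in $\HS_\eps$.
\end{definition}

Together with its collars, $X_{\eps,e}$ forms an open cylinder
$Z_e=(-\eps\tau,\ell_e+\eps\tau)\times\eps Y_e$. The sets $Z_e$ and $X_{\eps,v}$
are an open cover of $X_\eps$.

For $u\in\dom d$ on $X_v$, Lemma~\ref{lem:cyl} on the collars allows us to define
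\[
 \Gamma_vu:=\bigl((\Pi_{Y_e}u^\perp)|_{t=0}\bigr)_{e\in E_v}
 \in\bigoplus_{e\in E_v}\Har(Y_e),
\]
and it shows that $\Gamma_vdu=0$. We denote the norm of the space on the right by
$|\cdot|$. By the same lemma, a closed form $u$ on a collar is cohomologous to
$\Pi_{Y_e}u^\perp$, which does not depend on $t$. Hence
$r_v:=\Gamma_v|_{\Har(X_v)}$ represents the restriction map in cohomology. Its
range $L_v$ and its kernel $K_v$ are graded subspaces. We let $\KS$ be the
Hilbert sum of the spaces $K_v^q$ with $v\in V$ and $q\le p$.

\begin{definition}[uniform family]\label{def:unif}
The family is \emph{$p$-uniform} if there is $c_*<\infty$ such that, for all $v$
and $e$,
\[
 \gamma_p(X_v)\le c_*,\qquad\gamma_p(Y_e)\le c_*,\qquad
 \|\omega\|\le c_*|r_v\omega|,
\]
the last inequality being required for all $\omega\in\Har(X_v)\ominus K_v$ of
degree at most $p$.
\end{definition}

\begin{remark}\label{rem:unif}
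The condition holds whenever only finitely many different blocks with collars
occur. If $p=1$ and all $H^1(X_v)$ vanish, it asks for a lower bound on the first
positive Neumann eigenvalues of $X_v$ and $Y_e$, and for
$|X_v|\le c_*^2\sum_{e\in E_v}|Y_e|$. These conditions and the existence of
collars are among those of~\cite[Def.~2.14]{EP25}, which we read with compact
vertex neighbourhoods and disjoint collars. The curvature bound and the equality
of the volumes $|Y_e|$ imposed there are not needed.
\end{remark}

\subsection{The limit operator on the metric graph}

Let $\GS$ be the Hilbert space of all $f=f^\perp+ds\wedge f^\parallel$ with
$f^\perp,f^\parallel\in\bigoplus_e\mathsf L_2(I_e,\Har(Y_e))$, graded by total
degree. On the graph, $\Sob$ stands for the Hilbert sum of the Sobolev spaces of
the edges. For components in $\Sob$ we set
\[
 \Gamma_vf=(f_e^\perp(v))_{e\in E_v},\qquad
 \Gamma_v'f=(\pm f_e^\parallel(v))_{e\in E_v},
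\]
with $+$ at the terminal and $-$ at the initial vertex of $e$.
By~\eqref{eq:trace1},
\begin{equation}\label{eq:trace}
 \tr(f)^2:=\sum_{v}\bigl(|\Gamma_vf|^2+|\Gamma'_vf|^2\bigr)
 \le6\ell_0^{-1}\|f\|\bigl(\|f\|^2+\|f'\|^2\bigr)^{1/2}.
\end{equation}
Define $d_0f=ds\wedge(f^\perp)'$ for those $f$ with $f^\perp\in\Sob$ and
$\Gamma_vf\in L_v$ for all $v$. This makes $\GS$ a Hilbert complex. Integration
by parts reads
\begin{equation}\label{eq:parts}
 \ip{(f^\perp)'}{g^\parallel}+\ip{f^\perp}{(g^\parallel)'}
 =\sum_v\ip{\Gamma_vf}{\Gamma_v'g}.
\end{equation}
It shows that $d_0^*g=-(g^\parallel)'$, defined for those $g$ with
$g^\parallel\in\Sob$ and $\Gamma'_vg\in L_v^\perp$ for all $v$. We put
$\HS_0=\GS^{[p]}$ and let $D_0$ be the part of $d_0+d_0^*$ in $\HS_0$. Note that
$\|D_0f\|=\|f'\|$.

\begin{example}
(a) For coefficients in $\Har^0(Y_e)=\C$, the vertex conditions say that
$f^\perp$ is continuous and that $\sum_{e\in E_v}\pm|Y_e|f_e^\parallel(v)=0$.
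This part of $D_0$ is $D_0^{\mathrm K}$.

(b) Each hole in a planar vertex neighbourhood adds one dimension to $K_v^1$.

(c) At a junction of coaxial cables, $Y_e$ is an annulus and $X_v$ is a thickened
sphere with $|E_v|$ discs removed. Then $K_v=0$, and $L_v^1$ consists of the
tuples whose oriented circulations add up to zero. This is Kirchhoff's current
law, cf.~\cite{BIJ}.
\end{example}

\section{Proofs of the main results}
\label{sec:proofs}

Until the proof of Theorem~\ref{thm:A} is complete, $\eps\le\ell_0$ is fixed and
$C$ denotes constants depending only on $\tau$ and $c_*$. A subscript $v$ on a
norm or inner product refers to $X_{\eps,v}$, and
$\|u\|_V^2=\sum_v\|u\|_v^2$.

\subsection{The natural identification operator and local estimates}

Multiplying $q$-forms by $\eps^{q-(m-1)/2}$ gives unitary maps
$\Har(Y_e)\to\Har(\eps Y_e)$. They preserve $L_v$ and $L_v^\perp$ and commute
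with $d_0$. We may therefore regard $\GS$ and $D_0$, and likewise $\KS$, as
defined with the scaled metrics. An element $f\in\GS$ is then a form on
$\bigcup_eX_{\eps,e}$, and extension by zero is an isometry
\[
 \iota\colon\GS\longrightarrow\Omega(X_\eps),\qquad
 (\iota^*u)_e=\Pi u|_{X_{\eps,e}} .
\]
We define $J=J_\eps\colon\HS_0\to\HS_\eps$ as $\iota$ followed by the orthogonal
projection onto $\HS_\eps$. The projection is superfluous if $p=m$ or if all
$L_v^p$ vanish. In the setting of~\cite{EP25}, $J$ is the operator used there.

Let $\DS_v$ be the space of forms in $\Omega(X_{\eps,v})^{[p]}$ which lie in
$\dom d$.

\begin{lemma}\label{lem:vertex}
Every $u\in\DS_v$ can be written as $u=\kappa+\omega+d\varphi+\psi$ with
$\kappa,\omega,\varphi,\psi\in\DS_v$, where $\kappa$ is the orthogonal projection
of $u$ onto $K_v$, and
\begin{gather*}
 \|\varphi\|_v\le C\eps\|u\|_v,\qquad
 |\Gamma_v\varphi|\le C\eps^{1/2}\|u\|_v,\\
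 \|\omega\|_v+\|\psi\|_v\le C\eps^{1/2}|\Gamma_vu|+C\eps\|du\|_v .
\end{gather*}
Moreover,
\begin{equation}\label{eq:dist}
 \dist(\Gamma_vu,L_v)\le C\eps^{1/2}\|du\|_v .
\end{equation}
\end{lemma}

\begin{proof}
Use~\eqref{eq:green} on $M=X_{\eps,v}$, with $\varphi=G_Mu$, $\psi=G_Mdu$ and
$\Pi_Mu=\kappa+\omega$. Then
\[
 \|\varphi\|_v\le c_*\eps\|u\|_v,\quad\|d\varphi\|_v\le\|u\|_v,\quad
 \|\psi\|_v\le c_*\eps\|du\|_v,\quad d\psi=du .
\]
The collars have length $\eps\tau$, so Lemma~\ref{lem:cyl} and~\eqref{eq:trace1}
give $|\Gamma_vw|^2\le C(\eps^{-1}\|w\|_v^2+\eps\|dw\|_v^2)$ for $w\in\DS_v$. We
obtain the bound on $\Gamma_v\varphi$, and also
$|\Gamma_v\psi|\le C\eps^{1/2}\|du\|_v$. Since
$\Gamma_vu=r_v\omega+\Gamma_v\psi$, this proves~\eqref{eq:dist}. Finally, the
last condition of Definition~\ref{def:unif} scales to
\begin{equation}\label{eq:lift}
 \|\omega\|_v\le c_*\eps^{1/2}|r_v\omega|,
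\end{equation}
which gives the bound on $\omega$.
\end{proof}

Next we deform a form so that it becomes transversally harmonic on and near the
edge neighbourhoods. Choose a smooth function $\theta\colon X_\eps\to[0,1]$ with
$|d\theta|\le C/\eps$ as follows. It equals $1$ on each $X_{\eps,e}$ and $0$
outside $\bigcup_eZ_e$. On the collars it depends only on $t$, and equals $1$ for
$t\le\tau/3$ and $0$ for $t\ge2\tau/3$. With the operators $\Pi$ and $G$ of the
cylinders $Z_e$, put
\[
 Su:=u-\theta(u-\Pi u)-d\theta\wedge Gu .
\]
The operators $S$ and $\theta G$ act separately on each $X_{\eps,v}$ and
$X_{\eps,e}$. The operator $S$ preserves degrees, and $Su=\Pi u$ where
$\theta=1$. On forms of degree at most $p$ we have
\begin{equation}\label{eq:Sbound}
 \|\theta G\|\le C\eps,\qquad\|S\|\le C .
\end{equation}
If $u\in\HS_\eps\cap\dom d$ or $u\in\DS_v$, then Lemma~\ref{lem:cyl} and the
product rule give
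\begin{equation}\label{eq:homotopy}
 u-Su=d(\theta Gu)+\theta Gdu,\qquad\text{and hence}\qquad dSu=Sdu .
\end{equation}
Forms on $X_{\eps,v}$ are extended by zero whenever they are regarded as forms on
$X_\eps$.

\begin{lemma}\label{lem:glue}
Let $f\in\GS$ with $f^\perp\in\Sob$. Let $\varphi_v\in\DS_v$ satisfy
$\Gamma_v\varphi_v=\Gamma_vf$ for all $v$, and
$\sum_v(\|\varphi_v\|_v^2+\|d\varphi_v\|_v^2)<\infty$. Then
$w=\iota f+\sum_vS\varphi_v$ lies in $\dom d$ on $X_\eps$, and
\[
 dw=\iota\bigl(ds\wedge(f^\perp)'\bigr)+\sum_vSd\varphi_v .
\]
\end{lemma}

\begin{proof}
Both $w$ and the right-hand side are square-integrable, so the claim is local. On
$X_{\eps,v}$ it is~\eqref{eq:homotopy}. On the open cylinder formed by
$X_{\eps,e}$ and the parts $t<\tau/3$ of its collars, we have $w=\Pi w$. There
$w^\perp$ is piecewise in $\Sob$, and it is continuous because
$\Gamma_v\varphi_v=\Gamma_vf$. So Lemma~\ref{lem:cyl} applies.
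\end{proof}

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item We have $\iota^*\HS_\eps\subset\HS_0$, so that $J^*=\iota^*$ on $\HS_\eps$.
\item For $f\in\dom D_0$ we have $\|(\iota-J)f\|\le C\eps^{1/2}\tr(f)$.
\item Let $u\in\dom D_\eps$ and $g=\iota^*u$. Then $g\in\Sob$,
 $\Gamma_vg=\Gamma_vu$, and
 \[
  \iota^*D_\eps u=-(g^\parallel)'+ds\wedge(g^\perp)',\qquad
  \tr(g)^2\le6\ell_0^{-1}\|u\|\,\|u\|_{D_\eps}.
 \]
 Furthermore, for all $\varphi\in\DS_v$,
 \begin{equation}\label{eq:greenv}
  \ip{Sd\varphi}{u}_v=\ip{S\varphi}{d^*u}_v-\ip{\Gamma_v\varphi}{\Gamma'_vg}.
 \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For any $u\in\dom d$ and $g=\iota^*u$, Lemma~\ref{lem:cyl} on $Z_e$ shows that
$g^\perp\in\Sob$, $\iota^*du=ds\wedge(g^\perp)'$ and $\Gamma_vg=\Gamma_vu$.

(a) If $u$ is a closed $p$-form, then $(g^\perp)'=0$, and $\Gamma_vg\in L_v$
by~\eqref{eq:dist}. Thus $d_0g=0$.

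(b) Choose $\omega_v\in\Har(X_v)\ominus K_v$ with $r_v\omega_v=\Gamma_vf$.
By~\eqref{eq:lift} and~\eqref{eq:Sbound},
\begin{equation}\label{eq:omega}
 \|\omega_v\|_v+\|S\omega_v\|_v\le C\eps^{1/2}|\Gamma_vf| .
\end{equation}
By Lemma~\ref{lem:glue}, the form $w=\iota f+\sum_vS\omega_v$ satisfies
$dw=\iota d_0f$, so $w\in\HS_\eps$. Therefore
$\|(\iota-J)f\|\le\|\iota f-w\|\le C\eps^{1/2}\tr(f)$.

(c) Let $f\in\GS$ be smooth with compact support inside an edge. Then
$\ip{f}{\iota^*d^*u}=\ip{d\iota f}{u}=\ip{(f^\perp)'}{g^\parallel}$. Hence
$g^\parallel\in\Sob$ and $\iota^*d^*u=-(g^\parallel)'$. This proves the formula
for $\iota^*D_\eps u$. In particular $\|g'\|\le\|D_\eps u\|$, and
\eqref{eq:trace} gives the bound on $\tr(g)$.

Given $\varphi\in\DS_v$, choose $f=f^\perp\in\Sob$ supported near $v$ with
$\Gamma_vf=\Gamma_v\varphi$. For $w=\iota f+S\varphi$, Lemma~\ref{lem:glue} turns
the identity $\ip{dw}{u}=\ip{w}{d^*u}$ into
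\[
 \ip{Sd\varphi}{u}_v+\ip{(f^\perp)'}{g^\parallel}
 =\ip{S\varphi}{d^*u}_v-\ip{f^\perp}{(g^\parallel)'} .
\]
Now~\eqref{eq:greenv} follows from~\eqref{eq:parts}.
\end{proof}

For $f\in\dom D_0$ and $u\in\dom D_\eps$ we set
\[
 \bb(f,u):=\ip{Jf}{D_\eps u}-\ip{JD_0f}{u}.
\]
Here $J$ may be replaced by $\iota$. As in~\cite[Lem.~3.4]{EP25}, this form
reduces to vertex terms. It will be essential that the next bound involves $u$
only on the vertex neighbourhoods.

\begin{lemma}\label{lem:comm}
We have $|\bb(f,u)|\le C\eps^{1/2}\,\tr(f)\,\bigl(\|du\|_V+\|d^*u\|_V\bigr)$.
\end{lemma}

\begin{proof}
Let $g=\iota^*u$. Lemma~\ref{lem:J}(c) and~\eqref{eq:parts} give
\[
 \bb(f,u)=\sum_v\bigl(\ip{\Gamma'_vf}{\Gamma_vu}-\ip{\Gamma_vf}{\Gamma'_vg}\bigr).
\]
Since $\Gamma'_vf\perp L_v$, estimate~\eqref{eq:dist} bounds the first term by
$C\eps^{1/2}|\Gamma'_vf|\,\|du\|_v$. For the second, take $\varphi=\omega_v$
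from~\eqref{eq:omega} in~\eqref{eq:greenv}. This gives
$\ip{\Gamma_vf}{\Gamma'_vg}=\ip{S\omega_v}{d^*u}_v$, which is at most
$C\eps^{1/2}|\Gamma_vf|\,\|d^*u\|_v$ in modulus. Sum over $v$ with the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Harmonic forms at the vertices and proof of Theorem~\ref{thm:A}}

Let $\kappa=(\kappa_v)_v\in\KS$. By Lemma~\ref{lem:glue} with $f=0$, the form
$S\kappa=\sum_vS\kappa_v$ is closed on $X_\eps$. Let $T\kappa$ be its orthogonal
projection onto $\ker D_\eps$, so that $S\kappa-T\kappa\in\overline{\ran d}$. Put
$\KS_\eps:=\ran T$.

\begin{lemma}\label{lem:trapped}
The space $\KS_\eps$ is closed and graded, and $U_\eps:=T(T^*T)^{-1/2}$ is a
degree-preserving isometry from $\KS$ onto $\KS_\eps$. For $u\in\KS_\eps$ we have
$\|J^*u\|\le C(\eps/\ell_0)^{1/2}\|u\|$.
\end{lemma}

\begin{proof}
Elements of $\overline{\ran d}$ restrict to exact forms on $X_{\eps,v}$, because
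$d$ has closed range there. The form $S\kappa_v-\kappa_v$ is exact
by~\eqref{eq:homotopy}. Thus $\kappa_v$ is the harmonic part of the restriction
of $T\kappa$ to $X_{\eps,v}$, and
\[
 \|\kappa\|\le\|T\kappa\|\le\|S\kappa\|\le C\|\kappa\| .
\]
As $T$ preserves degrees, the first statement follows.

Next we claim that
\begin{equation}\label{eq:exact}
 |\ip{\iota f}{w}|\le C(\eps/\ell_0)^{1/2}\|f\|\,\|w\|
 \qquad\text{for }f\in\ker D_0,\ w\in\HS_\eps\cap\overline{\ran d}.
\end{equation}
By density we may take $w=d\varphi$ with $\varphi\perp\ker d$. Then $\varphi$ has
degree less than $p$ and $d^*\varphi=0$. So $\varphi\in\dom D_\eps$ and
$\ip{\iota f}{w}=\bb(f,\varphi)$. Lemma~\ref{lem:comm} and~\eqref{eq:trace} now
give~\eqref{eq:exact}.

Let $u=T\kappa$ and $f=J^*u$. By Lemma~\ref{lem:comm},
$\ip{D_0h}{f}=-\bb(h,u)=0$ for all $h\in\dom D_0$, so $f\in\ker D_0$. Moreover
$\iota f\perp S\kappa$, since $S\kappa$ vanishes on the edge neighbourhoods.
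Hence
\[
 \|f\|^2=\ip{\iota f}{T\kappa-S\kappa}
 \le C(\eps/\ell_0)^{1/2}\|f\|\,\|S\kappa\|
 \le C(\eps/\ell_0)^{1/2}\|f\|\,\|u\| .\qedhere
\]
\end{proof}

The next estimate shows that $\KS_\eps$ accounts for all concentration at the
vertices.

\begin{lemma}\label{lem:key}
If $u\in\dom D_\eps$ and $u\perp\KS_\eps$, then
\[
 \|u\|_V^2\le\|u-\iota\iota^*u\|^2\le C(\eps/\ell_0)\,\|u\|\,\|u\|_{D_\eps}.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, split $u$ into its components in
$\overline{\ran d}$ and $\ker d^*$. Both are orthogonal to $\KS_\eps$, and
neither has larger norm or graph norm than $u$. So it suffices to treat these two
cases separately.

Decompose $u=\kappa_v+\omega_v+d\varphi_v+\psi_v$ on $X_{\eps,v}$ as in
Lemma~\ref{lem:vertex}. In both cases $\ip{S\kappa_v}{u}_v=0$. Indeed, in the
first case $u$ is exact on $X_{\eps,v}$, so $\kappa_v=0$. In the second, $u$ is
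orthogonal to $\KS_\eps+\overline{\ran d}$, which contains $S\kappa_v$.

Let $g=\iota^*u$ and $a=\|u-\iota g\|$. Since $Su=\iota g$ on the edge
neighbourhoods,
\[
 a^2=\ip{u-\iota g}{u}=\ip{u-Su}{u}+\sum_v\ip{Su}{u}_v .
\]
By~\eqref{eq:homotopy} and~\eqref{eq:Sbound},
\[
 |\ip{u-Su}{u}|=|\ip{\theta Gu}{d^*u}+\ip{\theta Gdu}{u}|
 \le C\eps\|u\|\,\|D_\eps u\| .
\]
By~\eqref{eq:greenv} and Lemma~\ref{lem:vertex},
\begin{align*}
 |\ip{Su}{u}_v|
 &=\bigl|\ip{S(\omega_v+\psi_v)}{u}_v+\ip{S\varphi_v}{d^*u}_v
    -\ip{\Gamma_v\varphi_v}{\Gamma'_vg}\bigr|\\
 &\le C\eps\|u\|_v\bigl(\|du\|_v+\|d^*u\|_v\bigr)
    +C\eps^{1/2}\|u\|_v\bigl(|\Gamma_vg|+|\Gamma'_vg|\bigr).
\end{align*}
Summing over $v$ and using $\|u\|_V\le a$, we find
\[
 a^2\le C\eps\|u\|\,\|D_\eps u\|+C\eps^{1/2}a\,\tr(g)
 \le C\eps\|u\|\,\|D_\eps u\|+\tfrac12a^2+C\eps\,\tr(g)^2 .
\]
The bound on $\tr(g)$ in Lemma~\ref{lem:J}(c) completes the proof.
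\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $P=U_\eps U_\eps^*$ be the projection onto $\KS_\eps$. Let $\wt D$ be the
part of $D_\eps$ in $\wt\HS=\HS_\eps\ominus\KS_\eps$, and let
$J'=(1-P)J\colon\HS_0\to\wt\HS$. We verify the hypotheses of
Theorem~\ref{thm:abstract} for $D_0$, $\wt D$ and $J'$ with
$\delta=C\eps/\ell_0$.

Lemma~\ref{lem:trapped} gives $\|PJ\|^2\le C\eps/\ell_0$. With
Lemma~\ref{lem:J}(b) and~\eqref{eq:trace}, we get
\[
 \|f\|^2-\|J'f\|^2=\|(\iota-J)f\|^2+\|PJf\|^2
 \le C(\eps/\ell_0)\|f\|\,\|f\|_{D_0}.
\]
For $u\in\dom\wt D$ we have $\|u\|^2-\|J'^*u\|^2=\|u-\iota\iota^*u\|^2$, which is
estimated in Lemma~\ref{lem:key}. This proves~\eqref{eq:H1}.

For such $u$, the value $\bb(f,u)$ does not change if $J$ is replaced by $J'$.
Lemma~\ref{lem:comm} and~\eqref{eq:trace} give
\begin{equation}\label{eq:bfinal}
 |\bb(f,u)|^2\le C(\eps/\ell_0)\|f\|\,\|f\|_{D_0}
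   \bigl(\|du\|_V^2+\|d^*u\|_V^2\bigr),
\end{equation}
and~\eqref{eq:H2} follows. Now let $u\in\ran1_{[-\lambda,\lambda]}(\wt D)$ with
$\lambda\ge1$. The forms $du$ and $d^*u$ are orthogonal to $\ker D_\eps$, and by
Subsection~\ref{ssec:complex} they lie in the same spectral subspace as $u$.
Applying Lemma~\ref{lem:key} to each of them gives
\[
 \|du\|_V^2+\|d^*u\|_V^2\le C(\eps/\ell_0)\,\lambda\,\|D_\eps u\|^2 .
\]
Inserting this into~\eqref{eq:bfinal} proves~\eqref{eq:H3}.

Let $\wh J_\eps\colon\HS_0\to\wt\HS$ be the operator provided by
Theorem~\ref{thm:abstract}. It is composed of $J'$ and functions of $D_0^2$ and
$\wt D^2$, so it preserves degrees. Since $U_\eps$ is a unitary equivalence
between $0_{\KS}$ and the part of $D_\eps$ in $\KS_\eps$, we obtain~(a).
Part~(b) follows from~\eqref{eq:extra}, the bound on $\|PJ\|^2$ and
\[
 J^*R_\eps J=J'^*(\wt D-z)^{-1}J'-z^{-1}J^*PJ .
\]
The first estimate in~(c) follows from~\eqref{eq:extra} and $J-J'=PJ$. For the
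second, (a) and Lemma~\ref{lem:spec} give
$\|R_\eps-\wh J_\eps R_0\wh J_\eps^*+z^{-1}P\|\le C\eps/\ell_0$. The first
estimate, used for $z$ and $\bar z$, allows us to replace $\wh J_\eps$ by $J$ at
a cost of $C(\eps/\ell_0)^{1/2}$.
\end{proof}

\begin{remark}[on uniform Gaffney estimates]\label{rem:gaffney}
The proof in the arXiv version of~\cite{EP25} uses a bound
$\|\nabla w\|\le C\|w\|_{D_\eps}$ for closed $1$-forms, with $C$ independent of
$\eps$ (Theorem~2.10 and Lemma~3.2 there). Such a bound does not hold in general.
In their setting, take a compact graph with a cycle through a vertex $v$ of
degree three. Let $f\in\ker D_0$ be the unit flow around the cycle. The form
$\iota f$ is closed, and by~\eqref{eq:exact} its harmonic part $w_\eps$ satisfies
$\|w_\eps-\iota f\|\to0$.

If $\|\nabla w_\eps\|$ were bounded, then $|w_\eps|$ would be bounded in
$\Sob(X_\eps)$ by Kato's inequality. The functions $\iota^*|w_\eps|$ would be
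bounded in $\Sob$ and converge in $\mathsf L_2$ to the indicator function of the
cycle. By~\eqref{eq:trace} and~\eqref{eq:dist}, this indicator function would be
continuous at $v$, which is false.

The reason is that $\|\nabla w\|^2$ scales like $\eps^{m-4}$ when $\|w\|^2$
scales like $\eps^{m-2}$. The \emph{statement} of~\cite[Thm.~A]{EP25} is correct
with its original identification operator: there $\KS=0$, and it follows
from~\eqref{eq:H1} and~\eqref{eq:H2} as verified above.
\end{remark}

\subsection{Optimality and the corollaries}

We write $s_k(A)=\inf\{\|A-F\|:\operatorname{rank}F<k\}$ for the approximation
numbers of a bounded operator $A$, and
$R_0^\oplus=(D_0\oplus0_{\KS}-z)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The space $\KS$ has finite dimension, and $\dom D_0$ is a closed subspace of a
finite sum of $\Sob$-spaces of compact intervals. Hence there is $a>0$ with
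$s_k(R_0^\oplus)\le a/k$ for all $k$.

Fix an edge $e$ and an integer $n\ge8\pi a/\ell_e$. Choose an $n$-dimensional
space $F\subset\Sob(Y_e)$ of functions, and $\mu\ge1$ with
$\|d\phi\|\le\mu\|\phi\|$ for $\phi\in F$. Let $\eps\le1$ be so small that
$j_0=\lfloor\mu\ell_e/(\pi\eps)\rfloor\ge1$. Consider the functions
\[
 u(s,y)=\sum_{j=1}^{j_0}\sin(\pi js/\ell_e)\,\phi_j(y),\qquad\phi_j\in F,
\]
on $X_{\eps,e}$, extended by zero. They form a subspace of $\dom D_\eps$ of
dimension
\[
 k=nj_0\ge\frac{n\mu\ell_e}{2\pi\eps}\ge\frac{4a\mu}{\eps}.
\]
They satisfy $\|du\|^2\le2\mu^2\eps^{-2}\|u\|^2$, and so
$\|(D_\eps-z)u\|\le2\mu\eps^{-1}\|u\|$. Therefore $s_k(R_\eps)\ge\eps/(2\mu)$,
whereas $s_k(R_0^\oplus)\le\eps/(4\mu)$. Lemma~\ref{lem:spec} gives
$\delta\ge\eps/(8\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For $p=1$ we have $D_0=D_0^{\mathrm K}\oplus0_{\mathscr F}$. Here $\mathscr F$
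consists of the edgewise constant $f=f^\perp\in\GS$ with values in $\Har^1(Y_e)$
and $\Gamma_vf\in L_v$. As $X_v$ is connected, $K_v^0=0$. If all $H^1(X_v)$
vanish, then $\mathscr F=0$ and $\KS=0$, and Theorem~\ref{thm:A} gives the first
statement.

Let $X_0$ be compact. The Mayer--Vietoris sequence of the cover by the $X_v$ and
$Z_e$ reduces to
\[
 \dots\to H^q(X_1)\to\bigoplus_vH^q(X_v)\xrightarrow{\ \partial^q\ }
 \bigoplus_eH^q(Y_e)\to H^{q+1}(X_1)\to\dots,
\]
where $\partial^q$ is the difference of the restrictions from the two ends of
each edge. The cokernel of $\partial^0$ has dimension $b_1(X_0)$. Restriction to
the cross sections maps $\ker\partial^1$ onto $\mathscr F$ with kernel $\KS$.
Hence
\[
 \dim(\mathscr F\oplus\KS)=b_1(X_1)-b_1(X_0).
\]
If this number is zero, Theorem~\ref{thm:A} gives convergence to
$D_0^{\mathrm K}$ with rate $\Err(\eps)$. Conversely, suppose that $D_\eps$
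converges to $D_0^{\mathrm K}$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:spec},
the compact operators $(D_0^{\mathrm K}-z)^{-1}$ and $R_0^\oplus$ have the same
singular values. The multiplicities of the singular value $1$ are
$\dim\ker D_0^{\mathrm K}$ and
$\dim\ker D_0^{\mathrm K}+\dim(\mathscr F\oplus\KS)$, so $\mathscr F\oplus\KS=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $D_0'$ be the operator on the graph with the modified lengths, acting in
$\HS_0'$, and let $R_0'$ be its resolvent. The constant $C$ in
Theorem~\ref{thm:A} does not depend on the lengths. So $D_\eps$ and
$D_0'\oplus0_{\KS}$ are $\Err(\eps)$-quasi-unitarily equivalent.

Put $(Af)_e(s)=f_e(s/q_{\eps,e})$ for both components of $f$, with $q_{\eps,e}=1$
on infinite edges. Vertex values are unchanged, so $A$ maps $\HS_0$ onto $\HS_0'$
and $\dom D_0$ onto $\dom D_0'$. Moreover,
\[
 \|A^*A-1\|=\Err(\eps),\qquad\|(D_0'A-AD_0)f\|\le\Err(\eps)\|D_0f\| .
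\]
Thus $R_0'A-AR_0=R_0'(AD_0-D_0'A)R_0$ has norm $\Err(\eps)$. The unitary operator
$W=A(A^*A)^{-1/2}$ satisfies $\|W-A\|=\Err(\eps)$, and hence
$\|W^*R_0'W-R_0\|=\Err(\eps)$. Composing the identification operator with
$W\oplus1$ proves the first statement.

For an embedded graph, let $n_e$ be the unit direction in which $e$ leaves $v$.
Set
\[
 X_v=\bigcup_{e\in E_v}\{x\in\R^m:\dist(x,[0,\infty)n_e)<1,\ x\cdot n_e<a\}.
\]
Choose $a>1$ so large that, at every vertex, the part $x\cdot n_e>a-1$ of each of
these sets meets none of the others. These parts are collars with $\tau=1$. The
set $X_v$ is a finite union of bounded convex open sets containing the unit ball.
It is therefore star-shaped with respect to a ball, hence Lipschitz and
contractible. For small $\eps$, the $\eps$-neighbourhood of $X_0$ is glued from
the sets $\eps X_v$ and cylinders of length $\ell_e-2a\eps$ whose cross sections
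are balls. All cohomology of positive degree of the blocks vanishes. So $\KS=0$
and $D_0=D_0^{\mathrm K}$ for every $p$, in particular for $p=m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
We argue as in~\cite[Prop.~A.3]{EP25}. The factorisation
$(D^2+1)^{-1}=(D-z)^{-1}(D-\bar z)^{-1}$ into contractions shows that
\eqref{eq:que} passes from the first order operators to their squares, with
$2\delta_\eps$ in place of $\delta_\eps$. The identification operator preserves
degrees, so we may restrict to degree $q$. The other statements follow from
Lemma~\ref{lem:spec}. Here we use that $0$ lies in the spectrum of the resolvent
of an unbounded operator, and that
$s_k((\Delta+1)^{-1})=(1+\lambda_k(\Delta))^{-1}$.
\end{proof}

The rate for the Laplacians cannot be improved in general either. For a single
edge of length $\ell$ and $X_v=(0,1)\times Y$, the first positive Neumann
eigenvalue is $\pi^2/(\ell+2\eps)^2$ for small $\eps$.

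\appendix
\section{Quasi-unitary equivalence and improvement of the rate}
\label{app:que}

Let $D$ and $\wt D$ be self-adjoint operators in $\HS$ and $\wt\HS$, with
resolvents $R=(D-z)^{-1}$ and $\wt R=(\wt D-z)^{-1}$. We use Post's notion in the
form given in~\cite[App.~A]{EP25}.

\begin{definition}[quasi-unitary equivalence]
The operators $D$ and $\wt D$ are \emph{$\delta$-quasi-unitarily equivalent} if
there is a contraction $J\colon\HS\to\wt\HS$ such that, for $z=\pm\mathrm i$,
\begin{equation}\label{eq:que}
 \|(1-J^*J)R\|\le\delta,\qquad\|(1-JJ^*)\wt R\|\le\delta,\qquad
 \|\wt RJ-JR\|\le\delta .
\end{equation}
For Laplacians we take $z=-1$ instead. \emph{Generalised norm resolvent
convergence with rate $\delta_\eps$} means $\delta_\eps$-quasi-unitary
equivalence to a fixed operator, with $\delta_\eps\to0$.
\end{definition}

Consequences of the following kind are standard, cf.~\cite{P12,PZ24}.

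\begin{lemma}\label{lem:spec}
If~\eqref{eq:que} holds, then $\|\wt R-JRJ^*\|\le2\delta$, and
$|s_k(\wt R)-s_k(R)|\le2\delta$ for all $k$. The sets $\sigma(R)\cup\{0\}$ and
$\sigma(\wt R)\cup\{0\}$ have Hausdorff distance at most $2\delta$.
\end{lemma}

\begin{proof}
Taking adjoints shows that~\eqref{eq:que} is symmetric under the exchange of
$(D,J)$ and $(\wt D,J^*)$. The first claim follows from
$\wt R-JRJ^*=(1-JJ^*)\wt R+J(J^*\wt R-RJ^*)$. It implies
$s_k(\wt R)\le s_k(R)+2\delta$, and the reverse bound holds by symmetry.

Let $\mu\in\sigma(R)$ with $|\mu|>2\delta$, and take unit vectors $f_n$ with
$(R-\mu)f_n\to0$. Then $\limsup\|(1-J^*J)f_n\|\le1/2$, so
$\liminf\|Jf_n\|\ge1/2$. Also $\limsup\|(\wt R-\mu)Jf_n\|\le\delta$. As $\wt R$
is normal, $\dist(\mu,\sigma(\wt R))\le2\delta$. Use symmetry again.
\end{proof}

Put $E_\lambda=1_{[-\lambda,\lambda]}(D)$ and
$\wt E_\lambda=1_{[-\lambda,\lambda]}(\wt D)$. Fix real, even, smooth functions
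$\chi_0$ and $\chi$, compactly supported in $\{|x|<2\}$ and $\{1/2<|x|<2\}$
respectively, such that $\sum_{n\ge0}\chi_n^2=1$, where $\chi_n(x)=\chi(2^{-n}x)$
for $n\ge1$. Let $P_n=\chi_n(D)$ and $\wt P_n=\chi_n(\wt D)$. The maps
$f\mapsto(P_nf)_n$ and $u\mapsto(\wt P_nu)_n$ are isometries. So for any bounded
sequence of operators $A_n\colon\HS\to\wt\HS$,
\begin{equation}\label{eq:pinch}
 \Bigl\|\sum_n\wt P_nA_nP_n\Bigr\|\le\sup_n\|A_n\| ,
\end{equation}
and the series converges strongly. In particular, if $J$ is a contraction, so is
\begin{equation}\label{eq:Jhat}
 \wh J:=\sum_{n\ge0}\chi_n(\wt D)\,J\,\chi_n(D).
\end{equation}
The partition is the usual one of Littlewood--Paley theory, and sums of this
shape are a familiar device in operator theory, see e.g.~\cite{Arv77}.

\begin{theorem}[improvement of the rate]\label{thm:abstract}
Let $J\colon\HS\to\wt\HS$ be a contraction and
$\bb(f,u)=\ip{Jf}{\wt Du}-\ip{JDf}{u}$. Assume that, for all $f\in\dom D$,
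$u\in\dom\wt D$ and $\lambda\ge1$,
\begin{gather}
 \|f\|^2-\|Jf\|^2\le\delta\|f\|\,\|f\|_D,\qquad
 \|u\|^2-\|J^*u\|^2\le\delta\|u\|\,\|u\|_{\wt D},\label{eq:H1}\\
 |\bb(f,u)|^2\le\delta\,\|f\|\,\|f\|_D\,\|u\|_{\wt D}^2,\label{eq:H2}\\
 |\bb(f,u)|^2\le\delta^2\lambda\,\|f\|\,\|f\|_D\,\|u\|_{\wt D}^2
 \qquad\text{if }u\in\ran\wt E_\lambda .\label{eq:H3}
\end{gather}
Then $D$ and $\wt D$ are $C_0\delta$-quasi-unitarily equivalent with
identification operator $\wh J$, where $C_0$ is an absolute constant. Moreover,
\begin{equation}\label{eq:extra}
 \|(\wh J-J)R\|\le C_0\delta^{1/2},\qquad\|J^*\wt RJ-R\|\le C_0\delta .
\end{equation}
\end{theorem}

\begin{proof}
We write $\lesssim$ for inequality up to an absolute constant. Note that
$\|f\|_D\le2\lambda\|f\|$ for $f\in\ran E_\lambda$ and $\lambda\ge1$.

\emph{Step 1: coupling of distant energies.} We claim that, for $\lambda\ge1$,
\begin{equation}\label{eq:leak}
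 \|(1-\wt E_{2\lambda})JE_\lambda\|\lesssim(\delta\lambda)^{1/2},\qquad
 \|(1-E_{2\lambda})J^*\wt E_\lambda\|\lesssim(\delta\lambda)^{1/2}.
\end{equation}
Call these norms $a$ and $a'$. Take unit vectors $f\in\ran E_\lambda$ and
$w\in\ran(1-\wt E_{2\lambda})$, and let $u=\wt D^{-1}w$ in the latter subspace.
Then $\|u\|\le1/(2\lambda)$ and $\|u\|_{\wt D}\le2$. By~\eqref{eq:H2},
\[
 |\ip{Jf}{w}|\le|\bb(f,u)|+|\ip{JDf}{u}|\le(8\delta\lambda)^{1/2}+a/2 .
\]
Similarly, take unit vectors $u\in\ran\wt E_\lambda$ and
$h\in\ran(1-E_{2\lambda})$, and let $f=D^{-1}h$. Then
$\|f\|\le1/(2\lambda)$ and $\|f\|_D\le2$, so
\[
 |\ip{Jh}{u}|\le|\bb(f,u)|+|\ip{Jf}{\wt Du}|\le(4\delta\lambda)^{1/2}+a'/2 .
\]
Taking suprema proves~\eqref{eq:leak}.

\emph{Step 2: commutators.} Let $J_\lambda=\wt E_\lambda JE_\lambda$.
By~\eqref{eq:H3},
\begin{equation}\label{eq:comm1}
 \|\wt DJ_\lambda-J_\lambda D\|\lesssim\delta\lambda^2 .
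\end{equation}
Duhamel's formula gives
$\|\mathrm e^{\mathrm it\wt D}J_\lambda-J_\lambda\mathrm e^{\mathrm itD}\|
\lesssim|t|\delta\lambda^2$. The Fourier transform of $\chi_n$ has first absolute
moment $\lesssim2^{-n}$. Fourier inversion therefore yields
\begin{equation}\label{eq:comm2}
 \|\wt P_nJ_\lambda-J_\lambda P_n\|\lesssim2^{-n}\delta\lambda^2 .
\end{equation}
For $\lambda\ge2^{n+1}$ we have $\wt P_nJP_n=\wt P_nJ_\lambda P_n$. Hence
\[
 \wt R\wh J-\wh JR
 =\sum_n\wt P_n\wt R\,\bigl(J_{2^{n+1}}D-\wt DJ_{2^{n+1}}\bigr)\,RP_n .
\]
In the $n$th term we may restrict both resolvents to the spectral subspaces
belonging to the support of $\chi_n$, where their norms are at most $2^{1-n}$.
Now~\eqref{eq:pinch} and~\eqref{eq:comm1} give
$\|\wt R\wh J-\wh JR\|\lesssim\delta$.

\emph{Step 3: the defect operators.} Let $Q_0=E_1$, and
$Q_k=E_{2^k}-E_{2^{k-1}}$ for $k\ge1$. Then $\|RQ_k\|\le2^{1-k}$, and $P_nQ_k=0$
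unless $n\in\{k-1,k\}$. With $\lambda=2^{k+1}$ and $P_{-1}=0$, $\wt P_{-1}=0$, we
have
\[
 (\wh J-J_\lambda)Q_k=\sum_{n=k-1}^{k}(\wt P_nJ_\lambda-J_\lambda P_n)P_nQ_k .
\]
So~\eqref{eq:comm2} implies
\begin{equation}\label{eq:shell}
 \|(\wh J-J_\lambda)Q_k\|\lesssim\min\{1,\delta2^k\}.
\end{equation}
For a unit vector $f\in\ran Q_k$, the estimates~\eqref{eq:H1}, \eqref{eq:leak}
and~\eqref{eq:shell} give
\[
 1-\|\wh Jf\|^2=\bigl(1-\|Jf\|^2\bigr)+\|(1-\wt E_\lambda)Jf\|^2
  +\bigl(\|J_\lambda f\|^2-\|\wh Jf\|^2\bigr)\lesssim\delta2^k .
\]
The operator $B=1-\wh J^*\wh J$ is non-negative. The Cauchy--Schwarz inequality
for its form shows that $\|Q_jBQ_k\|\lesssim\delta2^{(j+k)/2}$. Since
$\wt P_n\wt P_{n'}=0$ for $|n-n'|>1$, we also have $Q_jBQ_k=0$ for $|j-k|>2$. The
block matrix $(Q_jBRQ_k)_{j,k}$ thus has at most five non-zero diagonals, with
entries of norm $\lesssim\delta$. Hence $\|BR\|\lesssim\delta$.

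This argument used only~\eqref{eq:H1}, \eqref{eq:leak} and~\eqref{eq:comm2},
which are symmetric under the exchange of $(D,J)$ and $(\wt D,J^*)$. So
$\|(1-\wh J\wh J^*)\wt R\|\lesssim\delta$ as well, and the quasi-unitary
equivalence is proved.

\emph{Step 4: the estimates~\eqref{eq:extra}.} By~\eqref{eq:leak}
and~\eqref{eq:shell}, $\|(\wh J-J)Q_k\|\lesssim(\delta2^k)^{1/2}$. Multiplying by
$2^{1-k}$ and summing over $k$ gives the first estimate.

For the second, let $M=J^*\wt RJ-R$. Take unit vectors $g\in\ran Q_k$ and
$h\in\ran Q_j$ with $j\le k$. Put $f=Rg$, so that $\|f\|\,\|f\|_D\le2^{1-k}$. For
every $w\in\wt\HS$ we have $\ip{(\wt RJ-JR)g}{w}=-\bb(f,\wt R^*w)$ and
$\|\wt R^*w\|_{\wt D}=\|w\|$. With $w_1=\wt E_{2^{j+1}}Jh$ and $w_2=Jh-w_1$, it
follows that
\[
 \ip{Mg}{h}=-\bb(f,\wt R^*w_1)-\bb(f,\wt R^*w_2)-\ip{(1-J^*J)f}{h}.
\]
Each of the three terms is $\lesssim\delta2^{(j-k)/2}$ in modulus. For the first
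use~\eqref{eq:H3}. For the second use~\eqref{eq:H2} and the bound
$\|w_2\|^2\lesssim\delta2^j$ from~\eqref{eq:leak}. For the third
use~\eqref{eq:H1} and the Cauchy--Schwarz inequality for $1-J^*J\ge0$.

The adjoint $M^*$ is the same operator with $\bar z$ in place of $z$. We
therefore have $\|Q_jMQ_k\|\lesssim\delta2^{-|j-k|/2}$ for all $j$ and $k$.
Summing over the diagonals gives $\|M\|\lesssim\delta$.
\end{proof}

\end{document}
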